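\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
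\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Weak semiregularity and obstructions]{Weak semiregularity and obstructions of deforming vector bundles on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A semiregular sheaf deforms wherever its Chern character stays of Hodge type. Markman asked whether it is enough for the semiregularity map to be injective on the image of the second Hochschild cohomology. We show that the answer is negative, already for slope stable vector bundles on abelian varieties of any dimension at least four. Our bundles satisfy Markman's condition and extend to any prescribed finite order, but they do not deform. The proof compares the finite-step extension of a class with its actual deformation, and it uses cohomology contractions in a few fixed bidegrees. As an application, we prove that the cohomological form of the question, which asks only that the Chern character stay algebraic, is equivalent to the Hodge conjecture for all abelian varieties.
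\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The obstructions that really occur in a deformation problem usually fill only a small part of the obstruction space, because Hodge theory forces them into the kernel of a natural map. This is known as the Kodaira principle. It goes back to Kodaira--Spencer \cite{KS59} for divisors and to Bloch \cite{Blo72} for subvarieties of higher codimension; for complex structures, see \cite{Cle05,Man22}. Wan and Xia \cite{WX25} recently refined the principle for complex structures. They extend a class through finitely many orders inside the Hodge filtration, and they show that hypotheses are needed only in the few bidegrees which this process visits.

For a coherent sheaf $E$ on a smooth complex projective variety $X$, the natural map is the semiregularity map
\[
\sigma_E\colon \Ext^2(E,E)\longrightarrow\bigoplus_{q\ge0}H^{q+2}(X,\Omega^q_X),
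\qquad o\longmapsto \tr\bigl(o\cdot\exp(\at E)\bigr),
\]
where $\at E$ is the Atiyah class. The sheaf is \emph{semiregular} if $\sigma_E$ is injective.

\begin{thm}[{\cite[Theorem~5.1]{BF03}}]\label{thm-BF}
Let $\cX\to(B,0)$ be a deformation of $X$ over a smooth germ, along which $\ch(E)$ stays of Hodge type. If $E$ is semiregular, then $E$ extends to a coherent sheaf on $\cX$ which is flat over $B$. In particular, $\ch(E)$ stays algebraic.
\end{thm}

Stronger forms of the underlying principle were proved in \cite{Pri24,BLM23}, and an equivariant form of the theorem in \cite{Per26}. Semiregularity is the deformation-theoretic input in Markman's proof of the Hodge conjecture for abelian fourfolds \cite{Mar25a,Mar25b}. It is a restrictive hypothesis, since $\Ext^2(E,E)$ is often much larger than the target of $\sigma_E$. One would therefore like to test injectivity only on the relevant part of $\Ext^2(E,E)$. Put
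\[
HT^2(X)=H^2(X,\cO_X)\oplus H^1(X,T_X)\oplus H^0(X,\wedge^2T_X).
\]
Contraction with $\exp(\at E)$ defines a map
\[
\ev_E\colon HT^2(X)\longrightarrow\Ext^2(E,E),
\]
which agrees with the evaluation of Hochschild cohomology on $E$ \cite{Hua21}. Its image contains all first-order obstructions to moving $E$ together with $X$, including those in the gerby and noncommutative directions. We call $E$ \emph{weakly semiregular} if $\sigma_E$ is injective on the image of $\ev_E$.

\begin{question}[{Markman \cite[Question~11.4]{Mar25b}}]\label{question}
Does Theorem~\ref{thm-BF} remain true for weakly semiregular sheaves?
\end{question}

The case that matters for Weil classes is that of abelian varieties. This paper has three aims.

\smallskip
\noindent(1) We answer Question~\ref{question} in the negative on abelian varieties, and show that no assumption of liftability to a fixed finite order can repair it.

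\smallskip
\noindent(2) We show that weakly semiregular bundles are abundant over $\Qb$.

\smallskip
\noindent(3) We determine the strength of the remaining possibility, namely that only the last sentence of Theorem~\ref{thm-BF} survives.

\medskip
We write $\Def(X,\theta)$ for the universal deformation space of a polarized abelian variety. It is smooth of dimension $g(g+1)/2$, where $g=\dim X$.

\begin{thm}\label{thm-A}
Let $(X,\theta)$ be a polarized abelian variety over $\Qb$ of dimension $g\ge4$ and Picard number at least two. For every $N\ge1$ there is a slope stable vector bundle $E$ on $X$ with the following properties.
\begin{itemize}
\item[(i)] $\ch(E)\in\Q[\theta]$. Thus $\ch(E)$ stays of Hodge type on all of $\Def(X,\theta)$.
\item[(ii)] $E$ is weakly semiregular.
\item[(iii)] $E$ extends over the $N$-th infinitesimal neighbourhood of the origin of $\Def(X,\theta)$.
\item[(iv)] There is a proper analytic subgerm $Z\subsetneq\Def(X,\theta)$ such that, whenever $E$ deforms over a germ $T\to\Def(X,\theta)$, the image of $T$ lies in $Z$.
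\end{itemize}
\end{thm}

By (iv), the bundle does not deform even after a ramified base change. The theorem applies, for instance, to the $g$-th power of any elliptic curve over $\Qb$; see Example~\ref{ex}. Properties (i)--(iii) come from the following construction. Here $\cO(1)$ is a suitable ample line bundle whose class is a multiple of $\theta$.

\begin{thm}\label{thm-B}
Let $(X,\theta)$ be a polarized abelian variety over $\Qb$ of dimension $g\ge4$. Let $v\in K_0(X)$, and assume that $\ch_k(v)=0$ in $H^{2k}(X,\Q)$ for $0\le k\le4$. For every $N\ge1$ there are an integer $j$ and a slope stable, weakly semiregular vector bundle $E$ such that
\[
[E]\in v\cdot[\cO(j)]+\sum_{i\in\Z}\Z\,[\cO(i)]\quad\text{in }K_0(X),
\]
and $E$ extends to order $N$ along the Hodge locus of $\ch(v)$ in $\Def(X,\theta)$.
\end{thm}

For applications to algebraic cycles one does not need the sheaf itself to deform. It suffices that its Chern character stay algebraic. Theorem~\ref{thm-B} shows that weak semiregularity is no restriction at all for this purpose.

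\begin{thm}\label{thm-C}
The following statements are equivalent.
\begin{itemize}
\item[(a)] For every slope stable, weakly semiregular vector bundle $E$ on a polarized complex abelian variety $(X,\theta)$, the class $\ch(E)$ stays algebraic along its Hodge locus in $\Def(X,\theta)$.
\item[(b)] The Hodge conjecture holds for all complex abelian varieties.
\end{itemize}
\end{thm}

The plan of the proof is to separate what happens in finitely many steps from what happens in an actual family, and control each by contractions in fixed bidegrees; such contractions also appear in \cite{WX25}. The bidegrees $(0,2)$, $(1,3)$, $(2,4)$ reduce weak semiregularity to a first-order lifting problem. Over $\Qb$, the finite-step extension of a class in $K_0$ depends only on the extension of its Chern character inside the Hodge filtration. An actual family, however, carries a normal function, and contractions in the bidegrees $(1,2)$, $(2,1)$, $(3,0)$ force its primitive part to be torsion. This last condition is invisible to any fixed finite order.

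Two of these ingredients are known, and we include proofs only to have them in the form we need. The lifting of $K$-theory classes is due to Bloch--Esnault--Kerz \cite{BEK14} and Morrow \cite{Mor14}, following Green--Griffiths \cite{GG04}; it is also shown in \cite{BEK14} that such formal lifts need not algebraize. The vanishing of normal functions follows the method of Green and Voisin \cite{Gre89,Voi03}; for generic abelian varieties it goes back to Nori, see \cite{Nor89,Fak96}. What we add is the passage from these facts to stable bundles that satisfy Markman's condition on all of $HT^2(X)$, and its consequences.

We do not treat abelian threefolds. Also, the Chern characters of our bundles are not the secant classes of \cite{Mar25a,Mar25b}, and we make no claim about the particular sheaves considered there. Our results show that their deformation cannot be deduced from weak semiregularity alone.

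The paper is arranged in the following way. Section~\ref{sec-contr} contains the computations with contraction maps. Section~\ref{sec-finite} treats finite-step extensions and proves Theorem~\ref{thm-B}. Section~\ref{sec-obs} describes the obstruction to actual deformations and proves Theorem~\ref{thm-A}. Theorem~\ref{thm-C} is proved in Section~\ref{sec-HC}.

\section{Cohomology contractions on abelian varieties}\label{sec-contr}

In this section $(X,\theta)$ is a polarized complex abelian variety of dimension $g$. We fix an embedding $\Qb\subset\C$. For a variety over $\Qb$, Hodge-theoretic notions and weak semiregularity refer to its complexification.

\subsection{Moduli and Hodge loci}\label{sec-moduli}

Choose a level structure of level at least three. Let $\cA$ be the connected component of the fine moduli scheme of polarized abelian varieties that contains the point $s=[X]$. It is smooth and quasi-projective over $\Qb$. The universal family $\cX\to\cA$ carries a relatively very ample line bundle $\cO(1)$ whose class is a multiple of the polarization. Rescaling $\theta$ does not affect our statements, so we take $\theta=c_1(\cO(1))$. The analytic germ $(\cA,s)$ is $\Def(X,\theta)$, and its tangent space is
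\[
\fn=\{\xi\in H^1(X,T_X):\ \xi\ctr\theta=0\}.
\]

Let $u\in\bigoplus_pH^{2p}(X,\Q)$ be a sum of Hodge classes, and let $G\subset\mathrm{GL}(H^1(X,\Q))$ be the stabilizer of $\theta$ and $u$. We recall the standard description of the Hodge locus of $u$; see \cite{Del71b} and \cite[\S3]{MO13}. The group $G$ is reductive. In Siegel space, the connected component through $X$ of the locus where $u$ is of Hodge type is an orbit $\mathcal D$ of $G(\mathbb R)^+$. For a sufficiently small arithmetic subgroup $\Gamma$, the quotient $S=\Gamma\backslash\mathcal D$ is a smooth quasi-projective variety. It has a finite unramified map to $\cA$, and both $S$ and this map are defined over $\Qb$. The class $u$ extends to a flat section of Hodge classes over $S$. Denoting the base point of $S$ by $s$ again, we have
\begin{equation}\label{eq-tangent}
T_sS=\{\xi\in\fn:\ \xi\ctr u=0\}.
\end{equation}
If $X$ is defined over $\Qb$, then $s\in S(\Qb)$. If $u=0$, we take $S=\cA$.

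\subsection{Contraction with the Chern character}

For $x=(\beta,\xi,\pi)\in HT^2(X)$ and a vector bundle $E$, the component of $x\ctr\ch(E)$ of bidegree $(k,k+2)$ is
\begin{equation}\label{eq-components}
\beta\wedge\ch_k(E)+\xi\ctr\ch_{k+1}(E)+\pi\ctr\ch_{k+2}(E).
\end{equation}
We suppress the usual signs and powers of $2\pi\sqrt{-1}$, which have no effect on the arguments. We use two standard facts \cite{BF03,BF08}. First, for $\xi\in H^1(X,T_X)$, the class $\ev_E(\xi)=\xi\ctr\at E$ is the obstruction to extending $E$ over the first-order deformation $\xi$. Second,
\begin{equation}\label{eq-sigma-ev}
\sigma_E(\ev_E(x))=x\ctr\ch(E).
\end{equation}
On an abelian variety \eqref{eq-sigma-ev} is easy to see. Write $\at E=\sum dz_i\otimes b_i$ with $b_i\in\Ext^1(E,E)$. The $b_i$ are graded central, by the functoriality of the Atiyah class. Contraction with $\partial/\partial z_i$ is a derivation, so $x\ctr\exp(\at E)=\ev_E(x)\cdot\exp(\at E)$. Taking traces gives the formula.

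The next lemma shows that three bidegrees can exclude all directions outside $\fn$.

\begin{lemma}\label{lem-Hankel}
Let $g\ge4$. Suppose that $\ch_k(E)=a_k\theta^k/k!$ for $0\le k\le4$, and that the matrix $(a_{i+k})_{0\le i,k\le2}$ is invertible. If $x\in HT^2(X)$ satisfies $x\ctr\ch(E)=0$, then $x\in\fn$.
\end{lemma}

\begin{proof}
Write $x=(\beta,\xi,\pi)$ and put $\hat\pi=\pi\ctr(\theta^2/2)\in H^{0,2}(X)$. Contraction with $\theta$ is an isomorphism $H^0(X,T_X)\to H^{0,1}(X)$. Up to sign, $\pi\mapsto\hat\pi$ is its second exterior power, so it is an isomorphism too. Since vector fields contract to zero with forms of type $(0,1)$, we have
\[
\xi\ctr e^\theta=(\xi\ctr\theta)\wedge e^\theta,\qquad \pi\ctr e^\theta=\hat\pi\wedge e^\theta.
\]
For $k=0,1,2$, the component \eqref{eq-components} is therefore
\[
\bigl(a_k\,\beta+a_{k+1}\,\xi\ctr\theta+a_{k+2}\,\hat\pi\bigr)\wedge\frac{\theta^k}{k!}.
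\]
As $k\le g-2$, multiplication by $\theta^k$ is injective on $H^2(X,\C)$ by hard Lefschetz. So the three brackets vanish. Inverting the matrix gives $\beta=\xi\ctr\theta=\hat\pi=0$.
\end{proof}

\subsection{The contraction complex in degree three}

Consider the Hodge structure of weight three
\[
V=H^3(X,\Q)\big/\theta\wedge H^1(X,\Q).
\]
For $g\ge3$ it is isomorphic to the primitive cohomology, and it is an absolutely irreducible representation of $\mathrm{Sp}(H^1(X,\Q))$. The elements of $\fn$ act on $V_\C$ by commuting contractions $V^{p,q}\to V^{p-1,q+1}$.

\begin{lemma}\label{lem-Kostant}
Let $g\ge4$ and let $W\to\fn$ be a surjective linear map. For $p=1,2,3$, the contraction $V^{p,3-p}\to V^{p-1,4-p}\otimes W^*$ is injective, and the complex
\[
V^{p+1,2-p}\longrightarrow V^{p,3-p}\otimes W^*\longrightarrow V^{p-1,4-p}\otimes\wedge^2W^*
\]
is exact in the middle.
\end{lemma}

\begin{proof}
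Regard $W$ as an abelian Lie algebra acting on $V_\C$ through $\fn$. We must show that $H^0(W,V_\C)$ and $H^1(W,V_\C)$ are concentrated in the part with coefficients in $V^{0,3}$. Choose a splitting $W=\fn\oplus W_0$, where $W_0$ acts trivially. Then
\[
H^0(W,V_\C)=H^0(\fn,V_\C),\qquad
H^1(W,V_\C)=H^1(\fn,V_\C)\oplus\bigl(H^0(\fn,V_\C)\otimes W_0^*\bigr).
\]
So we may assume $W=\fn$.

Choose a Cartan subalgebra of $\mathfrak{sp}_{2g}$ for which $H^{0,1}$ has the weights $e_1,\dots,e_g$. Then $\fn$ has the weights $e_i+e_k$. It is the nilradical of the maximal parabolic subalgebra attached to the simple root $\alpha=2e_g$, with Levi factor $\mathfrak{gl}_g$. The highest weight of $V_\C$ is $\lambda=e_1+e_2+e_3$. By Kostant's theorem \cite[Theorem~5.14]{Kos61}, $H^0(\fn,V_\C)$ and $H^1(\fn,V_\C)$ are irreducible $\mathfrak{gl}_g$-modules with highest weights
\[
\lambda\qquad\text{and}\qquad \lambda-(\langle\lambda,\alpha^\vee\rangle+1)\alpha .
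\]
Since $g\ge4$, we have $\langle\lambda,\alpha^\vee\rangle=0$. Hence the identity element of $\mathfrak{gl}_g$ acts on these two modules by $3$ and by $1$. It acts on $V^{p,3-p}$ by $3-2p$, and on $V^{p,3-p}\otimes\fn^*$ by $1-2p$. In both cases this forces $p=0$.
\end{proof}

\section{Deformations of vector bundles for finite steps}\label{sec-finite}

In this section all schemes and sheaves are defined over $\Qb$. Let $(X,\theta)$ be a polarized abelian variety and let $v\in K_0(X)$. Let $S$ be the variety attached to $u=\ch(v)$ in Section~\ref{sec-moduli}, and let $\cX_S\to S$ be the induced family. Put
\[
R_N=\cO_{S,s}/\fm_s^{N+1},\qquad X_N=\cX_S\times_S\operatorname{Spec}R_N .
\]
The scheme $X_N$ is projective over $\Qb$ and flat over $R_N$.

\subsection{Extension of the class}

Let $K$ denote nonconnective algebraic $K$-theory, and let $HN$ denote negative cyclic homology over $\Q$. We need the following two results.

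\begin{thm}[{\cite{Goo86}, \cite[\S4]{CHSW08}}]\label{thm-Goodwillie}
Let $Y\subset Y'$ be a nilpotent thickening of schemes of finite type over $\Qb$. Then the Chern character gives a homotopy cartesian square
\[
\begin{CD}
K(Y') @>>> HN(Y')\\
@VVV @VVV\\
K(Y) @>>> HN(Y).
\end{CD}
\]
In particular, a class in $K_0(Y)$ lifts to $K_0(Y')$ if its image in $HN_0(Y)$ lifts to $HN_0(Y')$.
\end{thm}

\begin{thm}[\cite{Wei97}]\label{thm-Weibel}
For a smooth quasi-projective variety $Y$ over $\Qb$, there is a functorial isomorphism
\[
HN_0(Y)\cong\prod_p\mathbb H^{2p}\bigl(Y,\Omega^{\ge p}_{Y/\Qb}\bigr).
\]
For projective $Y$, it identifies the map $K_0(Y)\to HN_0(Y)$ with the de Rham Chern character.
\end{thm}

The ground field matters here. Cyclic homology over $\Q$ involves the absolute forms $\Omega^\bullet_{Y/\Q}$, and these agree with $\Omega^\bullet_{Y/\Qb}$ because $\Qb$ is algebraic over $\Q$.

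\begin{prop}[cf.\ \cite{BEK14,Mor14}]\label{prop-lift}
For every $N$, the class $v$ lifts to $K_0(X_N)$.
\end{prop}

\begin{proof}
Let $\overline{\cX}$ be a smooth projective compactification of $\cX_S$. The class $\ch_p(v)$ is invariant under the monodromy of $S$. By the global invariant cycle theorem \cite[Th\'eor\`eme~4.1.1]{Del71a}, it lies in the image of
\[
H^{2p}(\overline{\cX},\C)\longrightarrow H^{2p}(X,\C).
\]
This map is strict for the Hodge filtration, so $\ch_p(v)$ comes from $F^pH^{2p}(\overline{\cX},\C)$. Hence, after tensoring with $\C$, the de Rham class $\ch_p(v)$ lies in the image of
\[
\mathbb H^{2p}\bigl(\cX_S,\Omega^{\ge p}_{\cX_S/\Qb}\bigr)\longrightarrow
\mathbb H^{2p}\bigl(X,\Omega^{\ge p}_{X/\Qb}\bigr)=F^pH^{2p}_{\rm dR}(X/\Qb).
\]
Both the map and the class are defined over $\Qb$, so the class lies in the image already over $\Qb$.

By Theorem~\ref{thm-Weibel}, the image of $v$ in $HN_0(X)$ lifts to $HN_0(\cX_S)$. Restricting this lift to $X_N$ and applying Theorem~\ref{thm-Goodwillie} proves the claim.
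\end{proof}

\subsection{Extension of a stable bundle}

We now replace the lifted class by a bundle. Stability will come from the following theorem, which is not used for anything else.

\begin{thm}[\cite{Rek24}]\label{thm-Rek}
Let $Y$ be a smooth projective variety of dimension at least two, with a very ample line bundle $\cO(1)$. Let $F$ be a torsion-free sheaf of rank one. For $l\gg0$, the kernel of $H^0(F(l))\otimes\cO_Y\to F(l)$ is slope stable with respect to $\cO(1)$.
\end{thm}

\begin{prop}\label{prop-bundle}
Let $g\ge2$, and assume that $v$ has rank zero. For every $N$ there is a vector bundle $\mathcal E$ on $X_N$ such that $E=\mathcal E|_X$ is slope stable and
\begin{equation}\label{eq-class}
[E]=h[\cO]+(r-1)[\cO(l)]-r[\cO(m+l)]+v\cdot[\cO(j)]
\end{equation}
for some integers $h,l,m\ge1$, $r\ge2$ and $j$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Since $X_N$ is projective, $K_0(X_N)$ is generated by vector bundles. By Proposition~\ref{prop-lift}, the class $-v$ is the restriction of $[\mathcal B_1]-[\mathcal B_2]$ for two vector bundles on $X_N$. For $i\gg0$ the bundle $\mathcal B_2^*(i)$ is globally generated. Dualizing gives an exact sequence of vector bundles
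\[
0\longrightarrow\mathcal B_2\longrightarrow\cO(i)^{\oplus r}\longrightarrow\mathcal B_3\longrightarrow0,
\]
and we may take $r\ge2$. Put $\mathcal B=(\mathcal B_1\oplus\mathcal B_3)(-i)$ and $B=\mathcal B|_X$. Then
\[
[B]=r[\cO]-v\cdot[\cO(-i)],
\]
and $B$ has rank $r$.

\smallskip\noindent
\textbf{Step 2.} Choose $m\ge1$ such that $B(m)$ is globally generated and $H^1(X,B(m))=0$. A general map $\cO_X^{\oplus(r-1)}\to B(m)$ drops rank only in codimension at least two. So we get an exact sequence
\[
0\longrightarrow\cO_X^{\oplus(r-1)}\longrightarrow B(m)\longrightarrow F\longrightarrow0,
\]
where $F$ is a line bundle outside codimension two and has projective dimension at most one. By the Auslander--Buchsbaum formula, $F$ has no associated points of codimension two or more. Hence $F$ is torsion-free of rank one.

Since $H^1(X,B(m))=0$, the $r-1$ sections lift to $\mathcal B(m)$. The lifted map is injective on the closed fibre. Its cokernel $\mathcal F$ is therefore flat over $R_N$, and it restricts to $F$.

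\smallskip\noindent
\textbf{Step 3.} Choose $l\ge1$ such that $F(l)$ is globally generated, has no higher cohomology, and satisfies the conclusion of Theorem~\ref{thm-Rek}. Put $h=h^0(F(l))$. Then $H^0(\mathcal F(l))$ is a free $R_N$-module of rank $h$ that surjects onto $H^0(F(l))$. Define $\mathcal E$ by
\[
0\longrightarrow\mathcal E\longrightarrow H^0(\mathcal F(l))\otimes_{R_N}\cO_{X_N}\longrightarrow\mathcal F(l)\longrightarrow0 .
\]
The sheaf $\mathcal E$ is flat over $R_N$, and its restriction $E$ is the kernel of $H^0(F(l))\otimes\cO_X\to F(l)$. This kernel is slope stable, and it is locally free because $F$ has projective dimension at most one. So $\mathcal E$ is locally free as well. Finally,
\[
[E]=h[\cO]-[B(m+l)]+(r-1)[\cO(l)],
\]
which is \eqref{eq-class} with $j=m+l-i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $E$ be the bundle given by Proposition~\ref{prop-bundle}. It remains to prove that $E$ is weakly semiregular. The class $u=\ch(v)$ vanishes in cohomological degrees up to $8$. Hence, for $0\le k\le4$,
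\[
\ch_k(E)=a_k\frac{\theta^k}{k!},\qquad a_k=h\cdot0^k+(r-1)\,l^k-r\,(m+l)^k,
\]
with $0^0=1$. The matrix $(a_{i+k})_{0\le i,k\le2}$ equals $M^{t}\operatorname{diag}(h,r-1,-r)\,M$, where $M$ is the Vandermonde matrix of the distinct numbers $0$, $l$, $m+l$. So it is invertible.

Let $x\in HT^2(X)$ satisfy $\sigma_E(\ev_E(x))=0$. By \eqref{eq-sigma-ev} and Lemma~\ref{lem-Hankel}, we have $x\in\fn$. Thus contraction with $x$ is a derivation that kills $\theta$, and \eqref{eq-class} gives
\[
0=x\ctr\ch(E)=e^{j\theta}\wedge(x\ctr u).
\]
Therefore $x\ctr u=0$, and $x\in T_sS$ by \eqref{eq-tangent}. Since $N\ge1$, the complexification of $\mathcal E$ provides an extension of $E$ over the first-order deformation $x$. Its obstruction $\ev_E(x)$ must then vanish. Hence $\sigma_E$ is injective on the image of $\ev_E$.
\end{proof}

\section{Obstructions and normal functions}\label{sec-obs}

In this section we describe an obstruction that the construction of Section~\ref{sec-finite} does not remove.

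\subsection{The primitive Abel--Jacobi invariant}

Let $V_\Z\subset V$ be the image of $H^3(X,\Z)$, and put
\[
J(X)=V_\C/(F^2V_\C+V_\Z).
\]
This complex torus is a quotient of the intermediate Jacobian of $H^3(X)$. For a homologically trivial class $z\in\CH^2(X)$, we write $\AJ(z)\in J(X)$ for the image of its Abel--Jacobi invariant.

\begin{prop}[cf.\ \cite{Nor89,Fak96}]\label{prop-torsion}
Let $g\ge4$. Let $T$ be a smooth connected complex variety with a dominant morphism to $\cA_\C$. Let $z\in\CH^2(\cX_T)$ be homologically trivial on the fibres. Then $\AJ(z_t)\in J(X_t)$ is torsion for every $t\in T$.
\end{prop}

\begin{proof}
Let $(\mathcal V,\nabla,F^\bullet)$ be the variation of Hodge structure on $T$ with fibres $V$. The function $\nu(t)=\AJ(z_t)$ is a holomorphic section of the family of tori. By Griffiths' theorem, any local holomorphic lift $\tilde\nu$ to $\mathcal V$ satisfies
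\[
\nabla\tilde\nu\in F^1\otimes\Omega^1_T;
\]
see \cite[Chapter~7]{Voi03}. Let $T^\circ\subset T$ be the dense Zariski open set where $T\to\cA_\C$ is a submersion. On $T^\circ$, the maps $\overline\nabla$ induced on $\Gr_F$ are the contractions of Lemma~\ref{lem-Kostant}, with $W$ the tangent space of $T$. Their exactness on each fibre implies exactness on local sections.

\smallskip\noindent
\textbf{Step 1: existence of flat lifts.} We work locally on $T^\circ$. Suppose that $\nabla\tilde\nu\in F^p\otimes\Omega^1_T$ for some $1\le p\le3$. Since $\nabla^2=0$, its class in $\Gr_F^p\otimes\Omega^1_T$ is $\overline\nabla$-closed. By Lemma~\ref{lem-Kostant}, there is a section $\eta$ of $F^{p+1}$ such that
\[
\nabla(\tilde\nu-\eta)\in F^{p+1}\otimes\Omega^1_T .
\]
As $F^{p+1}\subset F^2$, the section $\tilde\nu-\eta$ is again a lift of $\nu$. Since $F^4=0$, three such steps produce a flat lift.

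\smallskip\noindent
\textbf{Step 2: uniqueness.} A flat section of $F^p$ with $p\ge1$ has a $\overline\nabla$-closed class in $\Gr_F^p$. This class is zero by the injectivity in Lemma~\ref{lem-Kostant}. By induction on $p$, every flat section of $F^2$ vanishes. Hence the flat lift is unique up to a section of $V_\Z$.

\smallskip\noindent
\textbf{Step 3: monodromy.} Fix a point of $T^\circ$ and let $y\in V_\C$ be the value of a flat lift there. By Step 2, we have $(\gamma-1)y\in V_\Z$ for all $\gamma\in\pi_1(T^\circ)$. The map $T^\circ\to\cA_\C$ is dominant, so the image of $\pi_1(T^\circ)$ has finite index in $\pi_1(\cA_\C)$. The monodromy group is therefore Zariski dense in the symplectic group, and it has no nonzero invariants in $V$. So there are $\gamma_1,\dots,\gamma_n$ for which the $\Q$-linear map
\[
(\gamma_1-1,\dots,\gamma_n-1)\colon V\longrightarrow V^{\oplus n}
\]
is injective. Its complexification sends $y$ to a rational vector, so $y$ is rational. Thus a positive multiple of $\nu$ vanishes on a nonempty open set. Since $T$ is connected, this multiple vanishes everywhere.
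\end{proof}

Let $E$ be a vector bundle on $X$ with $\ch_2(E)=c\,\theta^2$ in cohomology, where $c\in\Q$. The class
\[
z(E)=\ch_2(E)-c\,c_1(\cO(1))^2\in\CH^2(X)\otimes\Q
\]
is homologically trivial, and we set $\nu(E)=\AJ(z(E))\in J(X)\otimes\Q$.

\begin{cor}\label{cor-obs}
Let $g\ge4$ and suppose that $\nu(E)\ne0$. Then there is a proper Zariski closed subset $Z\subset\cA_\C$ with the following property. If $E$ deforms over an analytic germ $(T,0)\to(\cA_\C,s)$, then the image of $T$ lies in $Z$. Moreover, $E$ does not extend over all infinitesimal neighbourhoods of $s$ in $\cA_\C$.
\end{cor}

\begin{proof}
Choose $n$ such that $E(n)$ is globally generated and has no higher cohomology, and put $e=h^0(E(n))$. In the relative Quot scheme of $\cO(-n)^{\oplus e}$ over $\cA_\C$, let $Q$ be the open subscheme of locally free quotients with the Hilbert polynomial of $E$. A basis of $H^0(E(n))$ defines a point $q\in Q$.

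We claim that no irreducible component of $Q$ through $q$ dominates $\cA_\C$. Otherwise, let $Q'$ be a resolution of such a component, with its reduced structure, and let $\mathcal E$ be the universal bundle on $\cX_{Q'}$. As $Q'$ is connected, the class $\ch_2(\mathcal E)-c\,c_1(\cO(1))^2$ is homologically trivial on every fibre. Apply Proposition~\ref{prop-torsion} to an integral multiple of it, at a point over $q$. We get $\nu(E)=0$, a contradiction.

Let $Z$ be the union of the closures of the images of the components through $q$. Given a deformation of $E$ over an analytic germ or an Artinian base, the chosen basis of $H^0(E(n))$ extends. So the map from the base to $\cA_\C$ factors through $(Q,q)$. This proves the first assertion.

For the second, choose a nonzero $f\in\cO_{\cA_\C,s}$ that vanishes on $Z$. Some power $f^b$ maps to zero in $\cO_{Q,q}$. If $E$ extends to order $N$, it follows that $f^b\in\fm_s^{N+1}$. This cannot hold for all $N$.
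\end{proof}

\subsection{Bundles with a nonzero obstruction}

\begin{lemma}\label{lem-cycle}
Let $(X,\theta)$ be a polarized abelian variety over $\Qb$ with $g\ge3$. Let $D$ be a line bundle whose class is not in $\Q\theta$. Then there is a line bundle $P\in\Pic^0(X)(\Qb)$ such that $\AJ(c_1(P)\cdot c_1(D))$ is not torsion in $J(X)$.
\end{lemma}

\begin{proof}
The map $\varphi(P)=\AJ(c_1(P)\cdot c_1(D))$ is the homomorphism of complex tori $\Pic^0(X_\C)\to J(X)$ induced by
\[
H^1(X,\Q)\longrightarrow V,\qquad y\longmapsto y\wedge c_1(D).
\]
We first check that $\varphi\neq0$. The subspace
\[
\{\delta\in H^2(X,\Q):\ \delta\wedge H^1\subset\theta\wedge H^1\}
\]
contains $\theta$ and is invariant under the symplectic group. It is not all of $H^2$, because $V\ne0$ for $g\ge3$. Since $H^2/\Q\theta$ is irreducible, the subspace equals $\Q\theta$. So it does not contain $c_1(D)$.

The identity component $A$ of $\ker\varphi$ is thus a proper abelian subvariety of $\Pic^0(X_\C)$. Like every abelian subvariety, it is defined over $\Qb$. The nonzero abelian variety $\Pic^0(X)/A$ has a $\Qb$-point of infinite order, because the N\'eron--Tate height is unbounded and vanishes on torsion points. Let $P$ be a lift of this point. As $A$ has finite index in $\ker\varphi$, the point $\varphi(P)$ has infinite order.
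\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}]
Since the Picard number is at least two, we can choose $D$ and $P$ as in Lemma~\ref{lem-cycle}. Put
\[
v=\bigl([P]-[\cO]\bigr)\cdot\bigl([D]-[\cO]\bigr)\in K_0(X).
\]
We have $\ch(P)=1$ in cohomology, so $\ch(v)=0$ in cohomology, and its Hodge locus is all of $\Def(X,\theta)$. The bundle $E$ of Theorem~\ref{thm-B} is therefore slope stable and satisfies (i), (ii) and (iii).

In the rational Chow ring, on the other hand,
\[
\ch(v)=c_1(P)\cdot c_1(D)+(\text{terms of codimension}\ge3).
\]
Multiplication by $[\cO(j)]$ does not change the leading term. The remaining summands of $[E]$ contribute multiples of $c_1(\cO(1))^2$ to $\ch_2(E)$. Hence
\[
z(E)=c_1(P)\cdot c_1(D),
\]
and $\nu(E)\ne0$. Property (iv) follows from Corollary~\ref{cor-obs}.
\end{proof}

\begin{ex}\label{ex}
Let $C$ be the elliptic curve $y^2=x^3-2$. The point $p=(3,5)$ has infinite order. Let $X=C^g$ with $g\ge4$, equipped with the product polarization $\theta=\theta_1+\dots+\theta_g$, and take
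\[
D=\mathrm{pr}_1^*\cO_C(0),\qquad P=\mathrm{pr}_2^*\cO_C(p-0).
\]
Suppose that $a\in\mathrm{pr}_2^*H^1(C,\Q)$ satisfies $a\wedge\theta_1=\theta\wedge b$, and let $b_2$ be the component of $b$ on the second factor. The K\"unneth components containing $\theta_1$ and $\theta_3$ give $b_2=a$ and $b_2=0$, respectively. So $a=0$. Thus $\varphi$ has finite kernel on $\mathrm{pr}_2^*\Pic^0(C)$, and $\varphi(P)$ has infinite order. In particular, Question~\ref{question} has a negative answer on the fourfold $C^4$.
\end{ex}

\begin{rem}
By Corollary~\ref{cor-obs}, the bundle of Theorem~\ref{thm-A} meets a nonzero obstruction at some finite order greater than $N$. The Kodaira principle for sheaves \cite{Pri24} places this obstruction in $\ker\sigma_E$. By weak semiregularity, it lies outside the image of $\ev_E$. Thus the higher obstructions do leave the subspace spanned by the first-order ones.
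\end{rem}

\section{The Hodge conjecture for abelian varieties}\label{sec-HC}

In this section we prove Theorem~\ref{thm-C}. The \emph{variational Hodge conjecture for abelian schemes} is the following statement. Let $f\colon\mathcal Y\to B$ be a projective abelian scheme over a smooth connected complex variety. If a global section of $R^{2p}f_*\Q$ is algebraic on one fibre, then it is algebraic on every fibre. We use the following consequence of Deligne's method for absolute Hodge classes.

\begin{thm}[{\cite{Abd94}, \cite[\S6.3]{And96}}]\label{thm-Andre}
The variational Hodge conjecture for abelian schemes implies the Hodge conjecture for all complex abelian varieties.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Clearly (b) implies (a). Assume (a). Let $\alpha\in H^{2p}(X,\Q)$, $p\ge1$, be an algebraic class on a polarized complex abelian variety. Let $S=\Gamma\backslash\mathcal D$ be the variety attached to $\alpha$ in Section~\ref{sec-moduli}. We show that $\alpha_t$ is algebraic for all $t\in S(\C)$.

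\smallskip\noindent
\textbf{Step 1: reduction to $\Qb$.} The point $s\in S(\C)$ and a cycle representing $\alpha$ are defined over a finitely generated $\Qb$-subalgebra $R\subset\C$, which we may take to be smooth. We obtain a morphism $\operatorname{Spec}R\to S$ and a cycle on the induced family. Its class and the pull-back of $\alpha$ are flat sections over the connected manifold $(\operatorname{Spec}R)(\C)$. They agree at the point given by $R\subset\C$, so they agree everywhere. Specializing to a $\Qb$-point of $\operatorname{Spec}R$, we may assume that $s\in S(\Qb)$ and that $\alpha$ is represented by a cycle over $\Qb$.

\smallskip\noindent
\textbf{Step 2: construction of a bundle.} Fix a polarized abelian fourfold $Y$ over $\Qb$. Give $X'=X\times Y$ the product polarization $\theta'$, and put
\[
\alpha'=\mathrm{pr}_X^*\alpha\wedge\mathrm{pr}_Y^*[\mathrm{pt}].
\]
This class is algebraic over $\Qb$, of codimension $p+4\ge5$. The Chern character is an isomorphism $K_0(X')\otimes\Q\to\CH^*(X')\otimes\Q$. So there are $v\in K_0(X')$ and an integer $c\ne0$ with $\ch(v)=c\,\alpha'$ in cohomology. Theorem~\ref{thm-B} gives a slope stable, weakly semiregular bundle $E$ on $X'$ with
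\[
\ch(E)\in c\,\alpha'\wedge e^{j\theta'}+\Q[\theta'],
\]
where $\theta'$ is rescaled as in Section~\ref{sec-moduli}.

\smallskip\noindent
\textbf{Step 3: algebraicity.} For $t\in S(\C)$ near $s$, the variety $X_t\times Y$ lies in the Hodge locus of $\ch(E)$. By (a), the class $\ch(E)$ is algebraic on it. Since $\theta'$ is algebraic, so is $\alpha'_t$. Pushing forward to $X_t$ shows that $\alpha_t$ is algebraic. The set of $t\in S(\C)$ for which $\alpha_t$ is algebraic is a countable union of Zariski closed subsets. It contains a nonempty open set, so it is all of $S(\C)$ by Baire's theorem.

\smallskip
Finally, let $\mathcal Y\to B$ be a projective abelian scheme, with a flat section $\alpha$ that is algebraic on a fibre $X$. By the theorem of the fixed part \cite[\S4.1]{Del71a}, $\alpha$ is of Hodge type on every fibre. The period map on the universal cover of $B$ therefore takes values in the connected component $\mathcal D$. So every fibre, together with its class, occurs over $S$, and this class is algebraic. This proves the variational Hodge conjecture for abelian schemes, and Theorem~\ref{thm-Andre} gives (b).
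\end{proof}

\end{document}
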